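# Moment images of real algebraic group actions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a real reductive group. We want to describe the image of a moment map
$$m:M\to\mathfrak g^*$$
when $M$ is a real symplectic representation, the cotangent bundle of an arbitrary real $G$-variety, or a space induced from an arbitrary algebraic subgroup. Typically, neither $m$ nor the action is proper, and $M$ is not affine.

For complex groups, Knop showed that the image in $\mathfrak t^*/W$ is that of a linear subspace. He treated cotangent bundles in [Kn1] and symplectic representations in [Kn2]; see also [Lo]. For compact groups, the convexity theorems of [At], [GS], [Ki] were extended to affine varieties and cotangent bundles by Sjamaar [Sj]. For the remaining real groups, the published results that I know ([HNP], [We], [De], [Pa]) assume that the moment map is proper or that the orbits are of holomorphic type.

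We need no assumption of this kind. Our results hold for all Hamiltonian manifolds *of mixed type* (§2). This class contains all cotangent bundles and all symplectic representations. It is closed under products, restriction, and induction from any algebraic subgroup, reductive or not. In particular, it contains the Whittaker inductions of symplectic representations studied in [BSV]. For such an $M$ we prove:

- The isotropy algebras of a maximal torus determine an explicit partition of $\mathfrak g^*$ into finitely many *strata* $G\cdot(F+e)$. Here $F$ is a cell of a rational subspace arrangement and $e$ is nilpotent. The image $m(M)$ is a union of strata, and so is its closure (Theorem 6.2). In particular, both meet every Cartan subalgebra in a finite union of rational polyhedral cones.

- The dimension and the compactly supported cohomology of the fibers of $m$ are constant along each stratum.

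- Kirwan's theorem holds component by component. Every connected component of the principal cross-section over a chamber has a closed convex polyhedral image and connected generic fibers (Theorem 7.1). The union of these images need not be convex.

We give three applications.

- For a complex symplectic representation or cotangent bundle, the moment image itself, nilpotent parts included, is given by linear conditions on the eigenvalues (Corollary 6.3).

- The asymptotic support of the Plancherel measure of a unimodular algebraic homogeneous space, in the sense of [HO], is polyhedral (Corollary 6.4).

- Heckman's polyhedrality theorem for projections of coadjoint orbits [He] extends to every homomorphism of real algebraic groups. Neither group has to be reductive (Theorem 8.2).

Knop's main tool is a local structure theorem. It starts from a highest weight vector, which need not exist over $\mathbb R$. We use instead a localization theorem (§5), a version of the Duistermaat–Heckman formula [DH] for sheaves. It expresses the Radon transform of $Rm_!k$ through fixed point sets. No integral has to converge, so properness plays no role.

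Several ideas are borrowed. Hausel [Ha] used the Fourier transform to count points in fibers of linear moment maps. Encoding the values of a function in an extra real variable is a device of Tamarkin [Ta]. The passage from fixed points to connectedness follows the equivariant perfection argument of Atiyah and Bott [AB].

We do not determine which strata occur in $m(M)$. That would amount to finding Horn inequalities for all real groups.

**Notation:** 1. A *real algebraic group* is an open subgroup $G$ of $\mathbf G(\mathbb R)$, where $\mathbf G$ is linear algebraic over $\mathbb R$. A subgroup is of the form $G\cap\mathbf H$. A *manifold* $X$ is a union of components of $\mathbf X(\mathbb R)$, where $\mathbf X$ is smooth and quasi-projective. Actions, bundles, symplectic forms and moment maps are algebraic.

2. We write $m_\xi=\langle m,\xi\rangle$. The vector field of $\xi\in\mathfrak g$ has the value $\xi x$ at $x$, and $X^\xi$ is its zero set. The Jordan decomposition is $\xi=\xi_s+\xi_n$.

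3. In §§3–7 the group $\mathbf G$ is connected and reductive. We fix a faithful real representation and identify $\mathfrak g^*$ with $\mathfrak g$ by its trace form. Eigenvalues refer to this representation. A semisimple element is *elliptic* or *hyperbolic* if its eigenvalues are imaginary or real, respectively. A *Levi subalgebra* is the centralizer $\mathfrak g^s$ of a semisimple $s\in\mathfrak g$.

## 2. Hamiltonian manifolds of mixed type

In this section $G$ is any real algebraic group.

**Definition:** A Hamiltonian $G$-manifold $M$ is *of mixed type* if there are equivariant maps $M\to E\to X$ with the following properties.

(a) $E\to X$ is an equivariant bundle of affine symplectic spaces, and $M\to E$ is an equivariant torsor under the pull-back of $T^*X$. For $p\in M$ over $x\in X$ and $\alpha\in T_x^*X$,
$$m_\xi(p+\alpha)=m_\xi(p)+\alpha(\xi x).$$

(b) If $\xi x=0$, then the function induced by $m_\xi$ on $E_x$ is a Hamiltonian for the action of $\xi$ on $E_x$.

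(c) If $\xi$ is semisimple, then $m_\xi$ vanishes on $M^\xi$.

**Examples:** 1. $M=T^*X$, with $E=X$.

2. A symplectic representation with $m_\xi(v)=\frac12\omega(\xi v,v)$. Here $X$ is a point.

3. A symplectic vector space $V$, acted on by the semidirect product of $Sp(V)$ and the Heisenberg group. For $V=0$ this is a point with an additive character.

**2.1. Lemma.** *The class is closed under products, under reversing the signs of $\omega$ and $m$, and under restriction along homomorphisms. Moreover:*

*i) If $H\subseteq G$ and $M$ is an $H$-manifold of mixed type, then*
$$\operatorname{Ind}_H^GM:=G\times^H\{(p,y)\in M\times\mathfrak g^*\mid y|_{\mathfrak h}=m(p)\},$$
*with moment map $[g,p,y]\mapsto gy$, is of mixed type.*

*ii) If $s\in\mathfrak g$ is semisimple and $M$ is of mixed type, then $M^s$ is of mixed type for the centralizer $G^s$.*

*Proof:* The first assertions are clear.

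In i), the space is the usual Hamiltonian induction. Put $E'=G\times^HE$ and $X'=G\times^HX$. Then
$$T^*_{[1,x]}X'=\{(\alpha,y)\in T_x^*X\times\mathfrak g^*\mid y(\xi)=\alpha(\xi x)\text{ for all }\xi\in\mathfrak h\},$$
and this space acts by addition. This gives (a). The stabilizer of $[1,x]$ is $H_x$, so (b) and (c) are inherited from $M$.

For ii), use $M^s\to E^s\to X^s$. Here $(T^*X)^s=T^*(X^s)$, and a torus acting on an affine space has a fixed point. ∎

## 3. Flats and strata

Let $\mathbf T\subseteq\mathbf G$ be a maximal torus defined over $\mathbb R$, with complex Lie algebra $\mathfrak t$ and Weyl group $W$. A subspace of $\mathfrak t$ is *rational* if it is the Lie algebra of a subtorus. The trace form is non-degenerate on a rational subspace, and the orthogonal complement is again rational.

**Definition:** An *arrangement* is a finite set $\mathcal A$ of rational subspaces of $\mathfrak t$ which contains $\mathfrak t$ and the root hyperplanes, and which is stable under $W$, complex conjugation and intersections.

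Conjugation transports $\mathcal A$ to every Cartan subalgebra of $\mathfrak g_{\mathbb C}$. For semisimple $s\in\mathfrak g$, the smallest member containing $s$ lies in the center of $\mathfrak g^s_{\mathbb C}$. Hence it does not depend on the Cartan subalgebra and is defined over $\mathbb R$. We denote its space of real points by $\mathcal A(s)$ and call it a *flat*.

The *cell* of $s$ is the connected component of $s$ in
$$\{y\in\mathcal A(s)\mid\mathcal A(y)=\mathcal A(s)\}.$$
It is open in $\mathcal A(s)$. It is a finite union of relatively open convex polyhedral cones which are *rational*, i.e., defined by real and imaginary parts of characters.

A *stratum* is a set $G\cdot(F+e)$, where $F$ is a cell and $e$ is a nilpotent element centralizing $F$. The strata form a partition of $\mathfrak g$. It is finite, since a real reductive Lie algebra has finitely many classes of Cartan subalgebras and of nilpotent elements.

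For semisimple $s$ and $\varepsilon>0$ put
$$N(s):=s+\{\eta\in\mathfrak g^s\mid\text{all eigenvalues of }\eta\text{ have absolute value }<\varepsilon\}.$$
This set is open in $\mathfrak g^s$ and star-shaped around $s$. It contains $s+e$ for every nilpotent $e\in\mathfrak g^s$.

**3.1. Lemma.** *If $\varepsilon$ is small, then every $x\in N(s)$ satisfies $\mathcal A(s)\subseteq\mathcal A(x_s)$. In particular, $\mathfrak g^{x_s}\subseteq\mathfrak g^s$.*

*Proof:* The elements $s$ and $x_s$ lie in a Cartan subalgebra of $\mathfrak g^s_{\mathbb C}$, which we may fix after conjugation. There, $x_s$ is close to $s$. The finitely many members of $\mathcal A$ which miss $s$ have positive distance from $s$. ∎

From now on, $M\to E\to X$ is of mixed type. The torus $\mathbf T$ has finitely many isotropy algebras on $\mathbf E(\mathbb C)$ and $\mathbf X(\mathbb C)$. Let $\mathcal S$ be the smallest arrangement containing them. For semisimple $s$, the definition gives:

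(3.1) Every zero of $s$ in $X$ or $E$ is a zero of all elements of $\mathcal S(s)$.

**Definition:** An arrangement $\mathcal A$ is *adapted* to $M$ if it contains $\mathfrak s^\perp$ for all $\mathfrak s\in\mathcal S$.

We fix such an $\mathcal A$. It is also adapted to every $G^s$-manifold $M^s$. Flats, cells and strata always refer to $\mathcal A$, and $\varepsilon$ is chosen so that Lemma 3.1 holds for both $\mathcal S$ and $\mathcal A$.

## 4. Microlocal preliminaries

Let $k$ be a field. A *sheaf* is a bounded complex of sheaves of $k$-vector spaces with semialgebraically constructible cohomology. It is *locally constant* if its cohomology sheaves are. Its microsupport is denoted by $SS$. We use the following facts from [KS].

**(S1)** For a submersion $f$ we have $SS(f^{-1}\mathcal F)=f^*SS(\mathcal F)$. A sheaf is locally constant along the fibers of $f$ if and only if its microsupport annihilates their tangent spaces (Prop. 5.4.5).

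**(S2)** Let $D$ be convex and open. A sheaf on $D\times Z$ which is locally constant on every $D\times\{z\}$ is a pull-back from $Z$ (Prop. 2.7.8).

**(S3)** Let $(\Lambda,p)$ be a germ of a conic Lagrangian submanifold. There is a simple sheaf $\mathcal E$ along $\Lambda$, and it is microlocally unique up to shift (§7.5). Define the *multiplicity*
$$\nu(\mathcal F,\Lambda):=\dim H^*\mu hom(\mathcal E,\mathcal F)_p.$$
It is additive on direct sums. It is invariant under shifts, under pull-back by submersions (§4.4), and under quantized contact transformations (§§7.2, 7.5).

**(S4)** Let $B$ be a subspace of a vector space $V$. Assume that, near $\lambda\in B$, the sheaf $\mathcal F$ is the pull-back of a conic sheaf $\mathcal F'$ on $V/B$. Then, at $p=(\lambda,\xi)$,
$$\nu(\mathcal F,T_B^*V)=\dim H_c^*(\{\xi\le0\},\mathcal F').$$
This cohomology is the stalk at $\xi$ of the Fourier–Sato transform of $\mathcal F'$. If it vanishes for all $\xi\ne0$, then $\mathcal F'$ is constant (§§3.7, 4.3).

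**(S5)** Let $\varphi$ be a proper smooth function and put $Z=\{a\le\varphi<b\}$. If the graph of $-d\varphi$ misses $SS(\mathcal F)$ over $\{a\le\varphi\le b\}$, then $H_c^*(Z,\mathcal F)=0$. Suppose instead that it meets $SS(\mathcal F)$ there in a single point $p$, which lies over $\{a<\varphi<b\}$. Suppose also that near $p$ the microsupport lies in a conic Lagrangian submanifold $\Lambda$ transversal to the graph. Then $\dim H_c^*(Z,\mathcal F)=\nu(\mathcal F,\Lambda)$ (§§5.4, 7.5).

The *Radon transform* of a sheaf $\mathcal F$ on $V$ is the sheaf $\widehat{\mathcal F}$ on $V^*\times\mathbb R$ defined by the kernel $k_{\{\langle x,\xi\rangle\le t\}}$. Its stalks are
$$\widehat{\mathcal F}_{(\xi,t)}=R\Gamma_c(\{x\mid\langle x,\xi\rangle\le t\},\mathcal F).$$
For a conic subset $\Lambda\subseteq V\times V^*$ put
$$\widehat\Lambda:=\{((\xi,\langle x,\xi\rangle);\,\tau(-x,1))\mid(x,\xi)\in\Lambda,\ \xi\ne0,\ \tau>0\}.$$

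**(S6)** Over $\xi\neq0$, the Radon transform is the pull-back from $S^{n-1}\times\mathbb R$ of a quantized contact transformation, where $n=\dim V$ ([KS] §7.2, [Ga]). Thus $\widehat{SS(\mathcal F)}\subseteq SS(\widehat{\mathcal F})$ and $\nu(\widehat{\mathcal F},\widehat\Lambda)=\nu(\mathcal F,\Lambda)$.

A sheaf on $\mathfrak g$ is *invariant* if its pull-backs to $G\times\mathfrak g$ under the action and the projection are isomorphic.

**4.1. Lemma.** *Let $\mathcal F$ be an invariant sheaf on $\mathfrak g$. Then every $(x,\xi)\in SS(\mathcal F)$ satisfies $[x,\xi]=0$.*

*Let $\mathfrak l$ be a Levi subalgebra, and let $x\in\mathfrak l$ with $\mathfrak g^{x_s}\subseteq\mathfrak l$. Then $\mathcal F$ and $\mathcal F|_{\mathfrak l}$ have the same microsupport over $x$. For every conic Lagrangian germ $\Lambda$ over $x$ which consists of commuting pairs,*
$$\nu(\mathcal F,\Lambda)=\nu(\mathcal F|_{\mathfrak l},\Lambda\cap(\mathfrak l\times\mathfrak l)).$$
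*The same holds on $\mathfrak g\times\mathbb R$, with $G$ acting trivially on $\mathbb R$.*

*Proof:* The first assertion is (S1) for the action map. For the others, note that the action $G\times\mathfrak l\to\mathfrak g$ and the projection $G\times\mathfrak l\to\mathfrak l$ are both submersions at $(1,x)$. The two sheaves have the same pull-back. So do the two Lagrangians, because a Lagrangian in the zero fiber of a moment map is stable under $\mathfrak g$. Now apply (S1) and (S3). ∎

## 5. The localization theorem

Our main object is the invariant sheaf
$$\mathcal F_M:=Rm_!k_M.$$
Its stalk at $x$ is $R\Gamma_c(m^{-1}(x),k)$. The stalk of $\widehat{\mathcal F}_M$ at $(\xi,t)$ is $R\Gamma_c(\{m_\xi\le t\},k)$.

**5.1. Theorem.** *Let $s\in\mathfrak g$ be semisimple. For each component $Z$ of $M^s$ let $m_Z:Z\to\mathfrak g^s$ be the restriction of $m$. There are integers $d_Z$ and rank one local systems $\mathcal L_Z$ on $Z$ such that, on $N(s)\times\mathbb R$,*
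$$\widehat{\mathcal F}_M\cong\bigoplus_Z(Rm_{Z!}\mathcal L_Z)^\wedge[-d_Z].$$
*If $s$ is elliptic, then the $\mathcal L_Z$ are trivial.*

*Proof:* Put $N=N(s)$, and let $\pi$ denote any projection to $N\times\mathbb R$. Let $\xi\in N$. A zero of $\xi$ in $X$ or $E$ is a zero of $\xi_s$. By Lemma 3.1 and (3.1), a zero of $\xi_s$ is a zero of $s$.

The left hand side is $R\pi_!$ of the constant sheaf on
$$\{(p,\xi,t)\in M\times N\times\mathbb R\mid m_\xi(p)\le t\}.$$
We push forward in two steps.

First project to $E\times N\times\mathbb R$. Let $e\in E$ lie over $x\in X$. If $\xi x\ne0$, then by (a) the fiber over $(e,\xi,t)$ is a closed half-space, and $R\Gamma_c$ of a closed half-space vanishes. If $\xi x=0$, then the fiber is empty or an entire affine space. Hence
$$\widehat{\mathcal F}_M\cong R\pi_!(\mathrm{or}_X|_I)[-\dim X],\qquad I:=\{(e,\xi,t)\mid\xi x=0,\ m_\xi(e)\le t\},\tag{5.1}$$
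where $\mathrm{or}_X$ is the pull-back of the orientation sheaf of $X$.

On $I$ we have $x\in X^s$. Over $X^s$ there is a decomposition $E_x=E_x^s\times E_x'$, where $E'$ is the symplectic vector bundle on which $s$ is invertible. As $\xi$ commutes with $s$, property (b) gives
$$m_\xi(e_0+e')=m_\xi(e_0)+q_\xi(e'),\qquad q_\xi(e')=\tfrac12\omega(\xi e',e').$$
The form $q_\xi$ is non-degenerate. Otherwise $\xi_s$ would kill a non-zero vector of $E_x'$. Since $\xi_s$ has a zero in $E_x^s$, it would then have a zero outside $E^s$, which is impossible.

Put $J:=\{(e_0,\xi,t)\in E^s\times N\times\mathbb R\mid\xi x=0\}$ and choose a Euclidean metric on $E'$. The negative eigenspaces of the forms $q_\xi$ form a vector bundle $E^-$ on $J$. The fiber of $I\to J$ is $\{q_\xi\le c\}$ with $c=t-m_\xi(e_0)$.

Project this fiber to $E^-$. The non-empty fibers of the projection are closed balls. If $c\ge0$, the image is the whole space. If $c<0$, it is empty or the complement of an open ball, and then $R\Gamma_c=0$. Now let
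$$I_0:=\{(e_0,\xi,t)\in J\mid m_\xi(e_0)\le t\}.$$
Restriction from $I$ to its closed subset $E^-|_{I_0}$ induces an isomorphism on $R\Gamma_c$ of every fiber over $J$. Therefore
$$\widehat{\mathcal F}_M\cong R\pi_!\big((\mathrm{or}_X\otimes\mathrm{or}_{E^-})|_{I_0}[-\dim X-\operatorname{rk}E^-]\big).\tag{5.2}$$

Moving $\xi$ linearly to $s$ retracts $J$ onto $E^s\times\{s\}\times\mathbb R$. So the rank and the orientation sheaf of $E^-$ come from $X^s$. Let $\mathcal L_Z$ be the pull-back of $\mathrm{or}_X\otimes\mathrm{or}_{E^-}\otimes\mathrm{or}_{X^s}$. The proof of (5.1), applied to $M^s$ with coefficients in $\mathcal L_Z$, shows that (5.2) is the asserted direct sum.

Finally, let $s$ be elliptic. It generates a compact torus, and we take the metric to be invariant. The torus acts without non-zero fixed vectors on the normal bundle of $X^s$ and on $E^-|_{\xi=s}$. Both bundles therefore carry complex structures, and $\mathcal L_Z$ is trivial. ∎

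## 6. The moment image

Localization gives a bound on the microsupport.

**6.1. Lemma.** *If $(x,\xi)\in SS(\mathcal F_M)$, then $\xi$ is orthogonal to $\mathcal A(x_s)$.*

*Proof:* We may assume $\xi\ne0$. Put $s=\xi_s$. By (3.1), $\mathcal S(s)$ acts trivially on $X^s$ and $E^s$. Since a torus cannot act by non-trivial translations, it also acts trivially on $M^s$. By (c), $m(M^s)$ is orthogonal to $\mathcal S(s)$.

Theorem 5.1 now shows that $\widehat{\mathcal F}_M|_{N(s)\times\mathbb R}$ is locally constant in the direction of $\mathcal S(s)$. By (S6) and Lemma 4.1, its microsupport contains the covector $(-x,1)$ at $(\xi,\langle x,\xi\rangle)$. So (S1) gives $x\perp\mathcal S(s)$.

We have $[x,\xi]=0$, and a nilpotent element is orthogonal to its centralizer. Thus $x_n\perp\mathcal S(s)$, and therefore $x_s\perp\mathcal S(s)$. Choose a Cartan subalgebra containing $x_s$ and $s$. In it, the orthogonal complement of $\mathcal S(s)_{\mathbb C}$ is a member of $\mathcal A$ containing $x_s$. Hence it contains $\mathcal A(x_s)$, so $\mathcal A(x_s)\perp\xi_s$. Also $\mathcal A(x_s)\perp\xi_n$, because $\xi_n\in\mathfrak g^{x_s}$. ∎

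**6.2. Theorem.** *Let $M$ be of mixed type and let $\mathcal A$ be adapted to $M$.*

*i) For every field $k$, the sheaf $\mathcal F_M$ is locally constant on each set $F+e$. Hence $H_c^*(m^{-1}(x),k)$ depends, up to isomorphism, only on the stratum of $x$.*

*ii) The dimension of $m^{-1}(x)$ depends only on the stratum of $x$.*

*iii) Both $m(M)$ and its closure are unions of strata.*

*Proof:* Let $s\in F$. By Lemmas 3.1, 4.1 and 6.1, the microsupport of $\mathcal F_M|_{N(s)}$ annihilates $\mathcal A(s)$. By (S1), this sheaf is locally constant in the direction of $\mathcal A(s)$. Since $s+e\in N(s)$, we obtain i). By (S2), it also follows that the support of $\mathcal F_M$ meets $F+e$ in an open and closed subset.

Now take $k=\mathbb F_2$. A non-empty fiber of $m$ is a real analytic set, so it has a non-zero fundamental class modulo 2 [BH]. Its dimension is thus the largest $d$ with $H_c^d\ne0$. In particular, $m(M)$ is the set of points where $\mathcal F_M$ has a non-zero stalk, and its closure is the support. This proves ii) and iii). ∎

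For complex groups we obtain the following refinement of the linearity statements in [Kn1] and [Kn2].

**6.3. Corollary.** *Let $G$ be a connected complex reductive group. Let $M$ be a symplectic representation or the cotangent bundle of a smooth quasi-projective $G$-variety. Then $m(M)$ is a finite union of sets $G\cdot(\mathfrak a^\circ+e)$. Here $\mathfrak a\subseteq\mathfrak t$ is a rational subspace, $\mathfrak a^\circ$ is the complement of finitely many smaller rational subspaces, and $e$ is a nilpotent element centralizing $\mathfrak a$. The dimension and the compactly supported cohomology of the fibers are constant on each of these sets.*

*Proof:* Restrict scalars to $\mathbb R$. The members of $\mathcal S$ are then products in $\mathfrak t\times\overline{\mathfrak t}$, so $\mathcal A$ can be chosen to consist of products. The flats are then complex subspaces of $\mathfrak t$. Removing smaller flats does not disconnect them. ∎

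Now let $G/H$ be a real algebraic homogeneous space with an invariant density. Let $\mathfrak l$ be the centralizer of a generic moment value of $T^*(G/H)$. Let $\mathfrak z_{\rm reg}$ be the set of elements with centralizer $\mathfrak l$. The orbit method attaches unitary representations to suitable parameters in $i\mathfrak z_{\rm reg}$.

Consider the parameters in the good range whose representations lie in the support of $L^2(G/H)$. Harris and Oshima proved that their asymptotic cone meets $i\mathfrak z_{\rm reg}$ exactly in $i\big(\overline{m(T^*(G/H))}\cap\mathfrak z_{\rm reg}\big)$ ([HO] Thm. 1.3). They note that this set is semialgebraic. Theorem 6.2 gives:

**6.4. Corollary.** *This asymptotic support is a finite union of rational convex polyhedral cones.*

**Remark:** Some hypothesis on $M$ is necessary. The two-dimensional compact torus $T$ acts on
$$\{(a,z)\in\mathbb R^2\times\mathbb R^\times\mid z^2=1-|a|^2\}\times T,$$
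which is affine and étale over $T^*T$. The moment image is a disc.

## 7. Convexity

Among the Levi subalgebras $\mathfrak g^{m(p)_s}$, $p\in M$, choose one of minimal dimension and call it $\mathfrak l$. If $M$ is connected, then the minimum is attained on a dense open subset. Let $\mathfrak z$ be the center of $\mathfrak l$, let $\mathcal N$ be its nilpotent cone, and let $\mathfrak z_{\rm reg}$ be the set of elements with centralizer $\mathfrak l$. Minimality and Lemma 3.1 imply:

(7.1) In a neighborhood of $\mathfrak z_{\rm reg}+\mathcal N$ in $\mathfrak l$, the set $m(M)\cap\mathfrak l$ is contained in $\mathfrak z+\mathcal N$.

Therefore the *principal cross-section*
$$\widetilde Y:=m^{-1}(\mathfrak z_{\rm reg}+\mathcal N)$$
is open in $m^{-1}(\mathfrak l)$. It is a symplectic submanifold, since $\operatorname{ad}m(p)$ is invertible on $\mathfrak g/\mathfrak l$ for $p\in\widetilde Y$. Let $\mu:\widetilde Y\to\mathfrak z_{\rm reg}$ be the semisimple part of $m$. For $Y\subseteq\widetilde Y$ and $D\subseteq\mathfrak z$ we put $Y_D:=Y\cap\mu^{-1}(D)$. Theorem 6.2 and (S2), applied to $M$ and to $M^\xi$, give:

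(7.2) The sheaves $R\mu_!k_{\widetilde Y}$ and $R\mu_!k_{\widetilde Y^\xi}$, $\xi\in\mathfrak z$, are locally constant on cells. So are their direct summands.

Fix a component $Y^0$ of $\widetilde Y$. Taking $k=\mathbb F_2$ shows that $\mu(Y^0)$ is a union of cells. Since $Y^0$ is a connected analytic manifold, it maps into the span $A$ of one of these cells. This span is a flat.

**Definition:** A *chamber* is an open convex rational polyhedral cone $C\subseteq A$ such that $C\subseteq\mathfrak z_{\rm reg}$ and $A\cap B^\perp$ is elliptic for every flat $B\subseteq A$ which meets $C$.

If $A$ is elliptic, then each component of $A\cap\mathfrak z_{\rm reg}$ is a chamber. For a compact Cartan subalgebra these are the Weyl chambers.

In general, $A=A_e\oplus A_h$ is the sum of its elliptic and hyperbolic parts. Choose an open cone in $A_h$ which misses all proper subspaces of the form $B\cap A_h$. Choose one in $A_e$ which misses the kernels of those roots of $\mathfrak g/\mathfrak l$ that vanish on $A_h$. Their product is a chamber. So finitely many chambers cover a dense subset of $A$.

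**7.1. Theorem.** *Let $C$ be a chamber and let $Y$ be a connected component of $Y^0_C$.*

*i) For every convex open $D\subseteq C$, the set $Y_D$ is connected or empty.*

*ii) The image $\mu(Y)$ is the intersection of $C$ with a closed convex rational polyhedral cone.*

*iii) The generic fibers of $Y\to\mu(Y)$ are connected.*

The proof needs some preparation. We take $k=\mathbb Q$ and write $b(Z):=\dim H_c^*(Z,\mathbb Q)$. We use two standard facts on actions of a compact torus $S$ on locally compact semialgebraic sets ([AP] Ch. 3).

**(T1)** $b(Z^S)\le b(Z)$.

**(T2)** Let $Z'\subseteq Z$ be open and invariant. If $H^*(Z,Z')$ and $H^*(Z^S,Z'^S)$ have the same dimension, then $H_S^*(Z,Z')$ is free over $H^*(BS)$. It then injects into $H_S^*(Z^S,Z'^S)$.

Let $\lambda\in\mathfrak z_{\rm reg}$, $B=\mathcal A(\lambda)$ and $0\ne\xi\in\mathfrak z\cap B^\perp$. Let $U\subseteq\mathfrak z_{\rm reg}$ be a small open ball around $\lambda$, and put
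$$\Sigma=\Sigma(\lambda,\xi):=\{z\in U\mid\langle z,\xi\rangle\le0\}.$$
The next statement says that no cohomology comes from infinity. It replaces properness.

**7.2. Proposition.** *If $\xi$ is elliptic, then $b(\widetilde Y_\Sigma)=b(\widetilde Y_\Sigma^\xi)$. The same equality holds for every open and closed subset of $\widetilde Y_\Sigma$.*

*Proof:* Consider the restriction of $\mathcal F_M$ to $U+\mathcal N$. By Theorem 6.2 it is locally constant along $B$ and along the rays of $U$ issuing from $\lambda$. By invariance and the Jacobson–Morozov theorem, it is also locally constant under positive scaling of $\mathcal N$. In view of (7.1), (S4) applies to $\mathcal F_M|_{\mathfrak l}$ and gives
$$b(\widetilde Y_\Sigma)=\nu(\mathcal F_M|_{\mathfrak l},T_B^*\mathfrak l),$$
where the germ is taken at $(\lambda,\xi)$.

Let $\Lambda_G$ be the germ consisting of all $(g\lambda',g\xi')$, where $g\in G$ is close to $1$ and $(\lambda',\xi')\in T_B^*\mathfrak l$ is close to $(\lambda,\xi)$. It is the conormal bundle of the germ $G\cdot B$. Lemma 4.1 and (S6) give
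$$b(\widetilde Y_\Sigma)=\nu(\mathcal F_M,\Lambda_G)=\nu(\widehat{\mathcal F}_M,\widehat\Lambda_G).$$
Since $\mathfrak l\subseteq\mathfrak g^\xi$, the same argument applies to the $G^\xi$-manifold $M^\xi$:
$$b(\widetilde Y^\xi_\Sigma)=\nu(\widehat{\mathcal F}_{M^\xi},\widehat\Lambda_{G^\xi}).$$

We compare the right hand sides. The map $G\times^{G^\xi}\mathfrak g^\xi\to\mathfrak g$ is étale at $[1,\xi]$. So, in the description of $\Lambda_G$, the condition $g\xi'\in\mathfrak g^\xi$ forces $g\in G^\xi$. Lemma 4.1, now applied at $\xi$, yields
$$\nu(\widehat{\mathcal F}_M,\widehat\Lambda_G)=\nu(\widehat{\mathcal F}_M|_{N(\xi)\times\mathbb R},\widehat\Lambda_{G^\xi}).$$
By Theorem 5.1, the sheaf on the right differs from $\widehat{\mathcal F}_{M^\xi}$ only by shifts of direct summands. This proves the equality.

By (T1), the inequality $\ge$ holds for every component of $\widetilde Y_\Sigma$. As the sums agree, equality holds for every component. ∎

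*Proof of Theorem 7.1:* Put $\mathcal G:=R\mu_!\mathbb Q_Y$, a sheaf on $C$. By (7.2), its microsupport lies in the union of the conormal bundles of the flats. We identify $A^*$ with $A$.

i) Let $p,p'\in Y_D$. We need a proper smooth semialgebraic function $\varphi:C\to\mathbb R$ with positive definite Hessian and with the following properties:

- some sublevel set $\{\varphi<c_0\}$ contains $\mu(p)$ and $\mu(p')$ and lies in $D$;
- the numbers $c_B:=\min_{B\cap C}\varphi$, for the flats $B\subseteq A$ meeting $C$, are distinct from each other and from $c_0$.

Start with a quadratic function whose sublevel sets are thin ellipsoids around the segment $[\mu(p),\mu(p')]$. Add a small multiple of $\sum1/\ell_i$, where the inequalities $\ell_i>0$ define $C$. Finally add a small generic linear form $\ell$. To see that this separates the $c_B$, regard $c_B$ as a function of $\ell$. Its derivative is the minimum point, and the minimum point is given by an open map to $B$. So $c_B=c_{B'}$ on an open set forces $B=B'$.

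We claim that, for $c>c_0$, the map
$$\pi_0(Y_{\{\varphi<c_0\}})\to\pi_0(Y_{\{\varphi<c\}})$$
is injective. The sets $Y_{\{\varphi<c\}}$ exhaust the connected manifold $Y$. So the claim implies that $p$ and $p'$ can be joined in $Y_D$.

Let $D'\subset D''$ be two open sublevel sets. Since $Y$ is oriented, Poincaré duality gives
$$\dim H^*(Y_{D''},Y_{D'})=\dim H_c^*(D''\setminus D',\mathcal G).$$
By (S5), this vanishes unless a value $c_B$ is crossed. Thus it suffices to treat the levels $c_B\pm\delta$, with $\delta$ small and $B\ne A$.

Let $\lambda$ be the minimum point of $\varphi$ on $B$ and put $\xi=-d\varphi(\lambda)$. The minima are distinct, so $\mathcal A(\lambda)=B$, and $\xi$ is orthogonal to no other flat of $A$ through $\lambda$. In particular, $\xi\ne0$. Since $C$ is a chamber, $\xi$ is elliptic. Let $S$ be the compact torus it generates. By (S5), (S4) and Proposition 7.2,
$$\dim H^*(Y_{D''},Y_{D'})=b(Y_\Sigma)=b(Y_\Sigma^S).\tag{7.3}$$

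Next we determine the fixed points. By convexity, $\langle\cdot,\xi\rangle$ is positive on $D'$. By (c), it vanishes on $\mu(Y^S)$. Hence $Y^S_{D'}=\emptyset$.

A flat in $A\cap\xi^\perp$ which meets $D''$ has its minimum in $D''\setminus D'$, so it equals $B$. By (7.2), $Y^S_{D''}$ therefore lies over the convex set $B\cap D''$, and this set is contained in one cell. Using (7.2) again, together with Poincaré duality on the symplectic manifold $Y^S_{D''}$, we get
$$b(Y^S_\Sigma)=b(Y^S_{\{\lambda\}})=b(Y^S_{D''})=\dim H^*(Y^S_{D''}).$$

Together with (7.3), this shows that (T2) applies. So the composition
$$H_S^*(Y_{D''},Y_{D'})\to H_S^*(Y_{D''})\to H_S^*(Y^S_{D''})$$
is injective, and hence so is the first map. The long exact sequence of the pair shows that $H^0(Y_{D''})\to H^0(Y_{D'})$ is surjective. This means that $\pi_0(Y_{D'})\to\pi_0(Y_{D''})$ is injective, which proves the claim.

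ii) Apply i) to thin convex neighborhoods of a segment with end points in $\mu(Y)$. This shows that the closure of $\mu(Y)$ in $C$ is convex. By (7.2), $\mu(Y)$ is a finite union of rational polyhedral cones. So it remains to prove that $\mu(Y)$ is closed in $C$.

Let $\lambda\in C$ lie in the closure, and put $B=\mathcal A(\lambda)$. Choose a compact torus $S$ of maximal dimension such that $\mathfrak s\subseteq A$ and $\lambda\in\overline{\mu(Y^S)}$. By (c), the sheaf $\mathcal G':=R\mu_!\mathbb Q_{Y^S}$ lives on $A':=A\cap\mathfrak s^\perp$. By (7.2) we have $B\subseteq A'$, and near $\lambda$ the sheaf $\mathcal G'$ is the pull-back of a conic sheaf on $A'/B$.

Suppose that this conic sheaf is not constant. By (S4), there is $0\ne\eta\in A'\cap B^\perp$ with $b(Y^S_{\Sigma(\lambda,\eta)})\ne0$. Put $\xi=\eta+\sigma$ with $\sigma\in\mathfrak s$, and let $\Sigma=\Sigma(\lambda,\xi)$. Then $\xi$ is elliptic and $Y^S_\Sigma=Y^S_{\Sigma(\lambda,\eta)}$. For generic $\sigma$, the torus generated by $\xi$ contains $S$ properly. By Proposition 7.2 and (T1),
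$$b(Y^\xi_\Sigma)=b(Y_\Sigma)\ge b(Y^S_\Sigma)>0.$$
This holds for arbitrarily small $U$, so $\lambda\in\overline{\mu(Y^\xi)}$. That contradicts the choice of $S$.

Hence $\mathcal G'$ is constant on $A'\cap U$. It is non-zero, since $Y^S_U$ is a non-empty oriented manifold. Therefore its stalk at $\lambda$ is non-zero, and $\lambda\in\mu(Y)$.

iii) Let $\lambda\in\mu(Y)$ be a regular value of $Y\to A$ lying in an open cell. Let $D$ be a small convex neighborhood of $\lambda$. By (7.2), the top compactly supported cohomology groups of the oriented manifolds $Y_{\{\lambda\}}$ and $Y_D$ agree. The latter is one-dimensional by i). ∎

**Remark:** One cannot avoid passing to components. Take $G=U(2,1)\times U(1,1)$ and $M=T^*(G/U(1,1))$. Up to sign, the moment image records a pseudo-Hermitian operator together with its compression to $v^\perp$, where $v$ is a positive unit vector.

Let the operator have eigenvalues $\lambda_1>\lambda_2>\lambda_3$, with eigenvectors of signs $\epsilon_i=+,-,+$. The characteristic polynomial $P$ of the compression satisfies
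$$\frac{P(z)}{\prod_i(z-\lambda_i)}=\sum_i\frac{\epsilon_i|v_i|^2}{z-\lambda_i}.$$
So a monic real quadratic $P$ occurs if and only if $P(\lambda_i)\ge0$ for all $i$. For generic real roots, this means that both lie in the same one of the four intervals cut out by the $\lambda_i$. Since $U(1,1)$ has only two elliptic chambers, the image is not convex in at least one chamber of $G$.

## 8. Coadjoint orbits of arbitrary algebraic groups

In this section all groups are full groups of real points. For a reductive group, strata are those of the Zariski identity component.

The coadjoint orbits of an algebraic group come in families, each parametrized by the dual of a reductive Lie algebra. This is due to Duflo [Du]. We prove the version that we need.

**8.1. Lemma.** *Let $Q$ be a real algebraic group with unipotent radical $N$, and let $x\in\mathfrak q^*$. There are a subgroup $P\subseteq Q$, with maximal reductive quotient $R$, and an affine symplectic $P$-space $V$ of mixed type such that the following holds. For every $\lambda\in\mathfrak r^*$, the set*
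$$\Omega(\lambda):=Q\cdot\{y\in\mathfrak q^*\mid y|_{\mathfrak p}\in\lambda+m_V(V)\}$$
*is a single orbit. All these orbits have the same image in $\mathfrak n^*$, and one of them contains $x$.*

*Proof:* We use induction on the dimension and the number of components of $\mathbf Q$. If $x$ vanishes on the Lie algebra of a non-trivial normal unipotent subgroup, we pull the data back from the quotient. So assume that it does not.

Suppose that there is an abelian normal unipotent subgroup $U$ such that $x|_{\mathfrak u}$ is not fixed by $\mathbf Q$. Let $Q'$ be the stabilizer of $x|_{\mathfrak u}$, with unipotent radical $N'$. For every $y$ with $y|_{\mathfrak u}=x|_{\mathfrak u}$,
$$U\cdot y=y+\mathfrak uy=y+\mathfrak q'^\perp.\tag{8.1}$$
Take the data for $(Q',x|_{\mathfrak q'})$, with orbits $\Omega'(\lambda)$. Then $\Omega(\lambda)$ is the $Q$-saturation of the preimage of $\Omega'(\lambda)$.

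Since $\mathfrak u\subseteq\mathfrak n'$, all elements of this preimage agree with $x$ on $\mathfrak u$. By (8.1), the preimage is a single $Q'$-orbit. It contains an element which agrees with $x$ on $\mathfrak n'\supseteq\mathfrak n\cap\mathfrak q'$. Hence it also contains one which agrees with $x$ on $\mathfrak n$. This settles the case.

Otherwise, $x|_{\mathfrak u}$ is fixed for every abelian normal unipotent $U$. Its kernel is then normal, hence zero, so $\dim U\le1$. If $\mathfrak n$ had nilpotency class at least 3, then the second to last non-zero term of its lower central series would be abelian of dimension at least 2. So $\mathfrak n$ is zero or a Heisenberg algebra, possibly of dimension one.

If $\mathfrak n=0$, take $P=Q$ and $V=0$. Otherwise write $Q=R\ltimes N$. The center of $N$ is central in $Q$, and $x$ is non-zero on it. Let $V$ be an $R$-stable complement to the center in $\mathfrak n$, with the symplectic form $x([\cdot,\cdot])$. Then $P=Q$ acts on $V$ as in Example 3. Every $y$ which agrees with $x$ on the center of $\mathfrak n$ is uniquely of the form $\lambda+m_V(v)$, and $N$ is transitive on $V$. ∎

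We call $(\Omega(\lambda))_{\lambda\in\mathfrak r^*}$ a *Duflo family*. For reductive $Q$, the construction gives the family of all coadjoint orbits.

**8.2. Theorem.** *Let $\phi:H\to Q$ be a homomorphism of real algebraic groups. Let $(\Omega(\lambda))_{\lambda\in\mathfrak r^*}$ and $(\Omega'(\lambda'))_{\lambda'\in\mathfrak r'^*}$ be Duflo families for $Q$ and $H$. Then*
$$I:=\{(\lambda,\lambda')\mid\Omega'(\lambda')\subseteq\phi^*\Omega(\lambda)\}$$
*is a union of strata for some arrangement of $R\times R'$. In particular, $I$ meets every Cartan subalgebra in a finite union of rational convex polyhedral cones.*

*Proof:* Embed $P$ diagonally in $Q\times R$ and put $M:=\operatorname{Ind}_P^{Q\times R}V$. Since $P\to R$ is surjective, the moment image of $M$ is
$$\{(y,-\lambda)\mid y\in\Omega(\lambda)\}.$$
Define the $H\times R'$-manifold $M'$ in the same way, and then reverse its signs. Let $H$ act diagonally on $M\times M'$. The moment image for $H\times R\times R'$ contains $(0,-\lambda,\lambda')$ if and only if $(\lambda,\lambda')\in I$.

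Now embed $H$ in some $GL_n(\mathbb R)$ and induce to $GL_n(\mathbb R)\times R\times R'$. This does not change the part of the moment image with first component $0$. By Lemma 2.1 the induced manifold is of mixed type, and the group is now reductive. By Theorem 6.2, its moment image is a union of strata.

Intersect the members of the arrangement with a Cartan subalgebra of $\mathfrak r\oplus\mathfrak r'$. Each cell of the resulting arrangement lies in a cell of the original one. After the substitution $\lambda\mapsto-\lambda$, the assertion follows. ∎

## References

[AP] Allday, C.; Puppe, V.: Cohomological methods in transformation groups. Cambridge: Cambridge University Press 1993

[At] Atiyah, M.: Convexity and commuting Hamiltonians. *Bull. London Math. Soc.* **14** (1982), 1–15

[AB] Atiyah, M.; Bott, R.: The Yang–Mills equations over Riemann surfaces. *Philos. Trans. Roy. Soc. London A* **308** (1983), 523–615

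[BSV] Ben-Zvi, D.; Sakellaridis, Y.; Venkatesh, A.: Relative Langlands duality. arXiv:2409.04677

[BH] Borel, A.; Haefliger, A.: La classe d'homologie fondamentale d'un espace analytique. *Bull. Soc. Math. France* **89** (1961), 461–513

[De] Deltour, G.: Kirwan polyhedron of holomorphic coadjoint orbits. arXiv:1104.1909

[Du] Duflo, M.: Théorie de Mackey pour les groupes de Lie algébriques. *Acta Math.* **149** (1982), 153–213

[DH] Duistermaat, J.; Heckman, G.: On the variation in the cohomology of the symplectic form of the reduced phase space. *Invent. Math.* **69** (1982), 259–268

[Ga] Gao, H.: Radon transform for sheaves. arXiv:1712.06453

[GS] Guillemin, V.; Sternberg, S.: Convexity properties of the moment mapping. *Invent. Math.* **67** (1982), 491–513

[HO] Harris, B.; Oshima, Y.: On the asymptotic support of Plancherel measures for homogeneous spaces. arXiv:2201.11293

[Ha] Hausel, T.: Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform. *Proc. Natl. Acad. Sci. USA* **103** (2006), 6120–6124

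[He] Heckman, G.: Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups. *Invent. Math.* **67** (1982), 333–356

[HNP] Hilgert, J.; Neeb, K.-H.; Plank, W.: Symplectic convexity theorems and coadjoint orbits. *Compositio Math.* **94** (1994), 129–180

[KS] Kashiwara, M.; Schapira, P.: Sheaves on manifolds. Berlin: Springer 1990

[Ki] Kirwan, F.: Convexity properties of the moment mapping III. *Invent. Math.* **77** (1984), 547–552

[Kn1] Knop, F.: Weylgruppe und Momentabbildung. *Invent. Math.* **99** (1990), 1–23

[Kn2] Knop, F.: Invariant functions on symplectic representations. *J. Algebra* **313** (2007), 223–251

[Lo] Losev, I.: On fibers of algebraic invariant moment maps. *Transform. Groups* **14** (2009), 887–930

[Pa] Paradan, P.-E.: Horn problem for quasi-hermitian Lie groups. arXiv:2006.08166

[Sj] Sjamaar, R.: Convexity properties of the moment mapping re-examined. *Adv. Math.* **138** (1998), 46–91

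[Ta] Tamarkin, D.: Microlocal condition for non-displaceability. arXiv:0809.1584

[We] Weinstein, A.: Poisson geometry of discrete series orbits, and momentum convexity for noncompact group actions. *Lett. Math. Phys.* **56** (2001), 17–30
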